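\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Uf}{\mathfrak{U}}
\newcommand{\nf}{\mathfrak{n}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\mathrm{Re}\,}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}

\theoremstyle{definition}
\newtheorem{deff}{Definition}[section]
\newtheorem{oss}[deff]{Remark}
\theoremstyle{plain}
\newtheorem{teo}[deff]{Theorem}
\newtheorem*{teo*}{Theorem}
\newtheorem{lem}[deff]{Lemma}
\newtheorem{prop}[deff]{Proposition}
\newtheorem{cor}[deff]{Corollary}

\title[Invariant Spaces and Analytic Approximation]{Invariant Spaces of Functions on Nilpotent Groups and Approximation by Analytic Solutions}
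\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\em Math Subject Classification 2020}: 35A35, 43A45, 22E30, 35H20}

\begin{document}

\begin{abstract}
In this paper we study whether the solutions of a linear differential equation with analytic coefficients are limits of analytic solutions. On a simply connected nilpotent Lie group $N$ we prove the following:
\begin{enumerate}
\item[(a)] the entire solutions of any left-invariant system are dense among all solutions;
\item[(b)] if $N$ has dilations, every closed subspace of $C(N)$ which is invariant under left translations and dilations is spanned by polynomials.
\end{enumerate}
We deduce that spherical harmonics are complete on every Carnot group, and that harmonic functions have the strong unique continuation property at infinity.

In addition, we show that analytic approximation fails, even locally, for a sum of squares of three polynomial vector fields on $\R^2$. This answers in the negative a question left open by Baouendi, Treves and Rothschild.
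\end{abstract}
\maketitle

\section{Introduction}

Consider the Laplace operator on $\R^n$, $n\geq 3$, and recall three classical facts:
\begin{enumerate}
\item[(1)] a function which is harmonic near a compact set with connected complement is a uniform limit, on that set, of harmonic polynomials;
\item[(2)] the harmonic polynomials restrict to a dense space of continuous functions on the unit sphere;
\item[(3)] a harmonic function outside a ball which decays faster than every power of $\abs{x}$ is zero.
\end{enumerate}
Their usual proofs depend on the analyticity of harmonic functions. A general operator has non-analytic solutions, and one then asks whether these are at least \emph{limits} of analytic ones. For constant coefficients this is so, since by a theorem of Malgrange~\cite{Malgrange} the exponential-polynomial solutions are dense. For variable coefficients the problem reads as follows.
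\begin{enumerate}
\item[(Q)] Let $P$ be a linear differential operator with analytic coefficients, whose principal symbol does not vanish identically at any point. Is every solution of $Pu=0$ locally a limit of real analytic solutions?
\end{enumerate}
Baouendi and Treves proved an approximation theorem of this kind for locally integrable systems of vector fields~\cite{BT81}, and gave a positive answer to (Q) when the complex characteristics of $P$ are simple~\cite{BT83}. Baouendi and Rothschild~\cite{BR} stated (Q) as an open question, and gave a positive answer for a left-invariant operator on a Lie group. We are not aware of any later answer in the general case.

The global facts (1), (2), and (3) raise a second problem, already for sub-Laplacians on Carnot groups. On the Heisenberg group, spherical harmonics have been studied since the work of Greiner~\cite{Greiner} (cf.~also~\cite{Koranyi,Dunkl}), and there one can rely on analytic hypoellipticity and on a Kelvin transform. On a general Carnot group neither tool is available (cf.~\cite{BG} for non-analytic solutions). For instance, the recent note~\cite{Maiale} decomposes the closed span of the traces of the harmonic polynomials on the unit sphere, but has to do without a general completeness theorem.

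Our starting point is an argument of Calzi and Peloso~\cite[Proposition 7.1 and Corollary 7.3]{CP}. They show that a closed space of holomorphic functions on a Siegel domain which is invariant under translations and dilations is spanned by polynomials, and is defined by invariant differential equations. Dilations extract from each function its homogeneous Taylor polynomials, translations move the base point, and holomorphy allows one to sum the Taylor series. We shall see that holomorphy can be dispensed with.

\begin{teo*}
Let $N$ be a homogeneous group, and let $V$ be a closed subspace of $C(N)$ which is invariant under left translations and dilations. Then, the polynomials in $V$ are dense in $V$, and $V$ is the space of continuous solutions of a finite system of homogeneous left-invariant differential equations.
\end{teo*}

Notice that dilations cannot be omitted. Indeed, spectral synthesis fails for translation-invariant spaces on $\R^n$, $n\geq 2$, even if exponential polynomials are allowed (cf.~\cite{Gurevich}). The same methods will show that (1), (2), and (3) hold on every Carnot group.

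Translations cannot be omitted from the approximation problem either. By means of the action of the affine group on the holomorphic functions on a half-plane, which is the model case of~\cite{CP}, we shall answer (Q) in the negative.

\begin{teo*}
The equation
\[
\partial_t^2u+(t\partial_x)^2u+(2x\partial_x+t\partial_t)^2u=0
\]
has a solution $u\in C^\infty(\R^2)$ which is not a limit of real analytic solutions in any neighbourhood of the origin, even in the sense of distributions.
\end{teo*}

This operator is hypoelliptic, and is elliptic away from the origin. Its principal part resembles that of M\'etivier's operator~\cite{Metivier}, which is known not to be analytic hypoelliptic. That property does not by itself prevent approximation, as the theorem of~\cite{BR} shows.

Our positive results need two ingredients besides the argument of~\cite{CP}. The first is to convolve a truncated solution with an entire kernel, and then to correct the resulting exponentially small error. This scheme comes from~\cite{BT81,BT83,BR} (cf.~\cite{Goodman} for entire vectors), and for a \emph{single} homogeneous operator the method of~\cite{BR}, combined with dilations, would already lead to polynomial approximation. The second ingredient replaces the Cauchy--Kovalevskaya theorem, which is local and concerns one equation. It is a division theorem for arbitrary left ideals of the enveloping algebra, with estimates on arbitrarily large polydiscs. Its proof adapts the method of leading derivatives of Riquier~\cite{Riquier}.

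The paper is organized as follows. In Section~\ref{sec:2}, we fix our notation. In Section~\ref{sec:3}, we approximate the solutions of left-invariant systems by entire solutions (cf.~Theorem~\ref{teo:1}). In Section~\ref{sec:4}, we classify the invariant spaces on homogeneous groups (cf.~Theorem~\ref{teo:2}), and in Section~\ref{sec:5} we deal with sub-Laplacians (cf.~Theorem~\ref{teo:3}). In Section~\ref{sec:6}, which can be read independently, we answer (Q) (cf.~Theorem~\ref{teo:4}). The division theorem is proved in Section~\ref{sec:app}.

\section{Preliminaries}\label{sec:2}

Functions are complex-valued. For an open set $\Omega$, the symbol $\Fc(\Omega)$ stands for any one of $C(\Omega)$, $C^\infty(\Omega)$, and $\Dc'(\Omega)$, the last with the weak topology.

\subsection{Nilpotent Groups}

Let $N$ be a connected and simply connected nilpotent Lie group, with Lie algebra $\nf$. Choose a basis $X_1,\dots,X_n$ of $\nf$ and integers $1\leq d_1\leq\dots\leq d_n$ so that the $j$-th term of the lower central series is spanned by the $X_k$ with $d_k\geq j$. We identify $N$ with $\R^n$ by exponential coordinates, and give the weight $d_k$ to the $k$-th coordinate. Then, Lebesgue measure is a Haar measure, $x^{-1}=-x$, and the Baker--Campbell--Hausdorff formula gives
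\begin{equation}\label{eq:1}
(xy)_k=x_k+y_k+R_k(x,y),
\end{equation}
where every monomial of $R_k$ involves both $x$ and $y$, and has total weight $\leq d_k$. Consequently, as left-invariant vector fields,
\begin{equation}\label{eq:2}
X_j=\partial_j+\sum_{k>j}a_{jk}(x_1,\dots,x_{k-1})\,\partial_k,
\end{equation}
where the $a_{jk}$ are polynomials vanishing at $0$. Formula~\eqref{eq:1} also defines a group $N_\C=\C^n$. A function on $N$ is \emph{entire} if it extends holomorphically to $N_\C$.

We denote by $\Uf$ the algebra of left-invariant differential operators on $N$. For $D\in \Uf$, we write $e_D(f)\coloneqq (Df)(0)$. Then, $D\mapsto e_D$ is a bijection of $\Uf$ onto the span of the functionals $f\mapsto\partial^\alpha f(0)$, $\alpha\in\N^n$.

\begin{deff}
Let $J$ be a left ideal of $\Uf$. A distribution $f$ on an open subset of $N$ is a \emph{solution of $J$} if $Df=0$ for every $D\in J$.
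\end{deff}

Take a common multiple $d$ of the $d_k$, and define, for $\eps\in(0,1)$,
\[
p(x)\coloneqq\sum_{k=1}^n x_k^{2d/d_k}\qquad\text{and}\qquad k_\eps\coloneqq c_\eps\,\ee^{-p/\eps},
\]
where $c_\eps$ is chosen so that $\int_N k_\eps=1$. Thus, $c_\eps$ is a constant times a power of $\eps$, and $(k_\eps)$ is an approximate identity as $\eps\to0^+$.

\begin{lem}\label{lem:1}
For every compact subset $K$ of $N_\C$, there is a bounded open subset $\Omega_0$ of $N$ such that $\Re p(zy^{-1})\geq1$ for every $z\in K$ and every $y\in N\setminus\Omega_0$.
\end{lem}

\begin{proof}
By~\eqref{eq:1}, $p(zy^{-1})-p(y)$ is a sum of monomials in $y$ of weight $<2d$, whose coefficients are polynomials in $z$. Hence, it is $o(p(y))$ as $y\to\infty$, uniformly for $z\in K$.
\end{proof}

\subsection{Homogeneous Groups}

We say that $N$ is homogeneous if it is endowed with automorphisms $\delta_r=\exp(A\log r)$, $r>0$, where $A$ is a diagonalizable derivation of $\nf$ with positive eigenvalues. Since $A$ preserves the lower central series, we may take the $X_k$ to be eigenvectors, so that $\delta_rx=(r^{\lambda_1}x_1,\dots,r^{\lambda_n}x_n)$.

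We denote by $\Pc_\lambda$ the space of polynomials $f$ such that $f\circ\delta_r=r^\lambda f$, and by $\Uf_\lambda$ the space of $D\in\Uf$ such that $D(f\circ\delta_r)=r^\lambda(Df)\circ\delta_r$ for every $f$. These spaces are finite-dimensional, and they are non-zero only for $\lambda$ in a closed discrete subset of $[0,\infty)$. The pairing $(D,f)\mapsto e_D(f)$ puts $\Uf_\lambda$ and $\Pc_\lambda$ in duality. If $f$ is smooth, we denote by $f_\lambda\in\Pc_\lambda$ the component of degree $\lambda$ of its Taylor series at $0$. Then, $e_D(f)=e_D(f_\lambda)$ for $D\in\Uf_\lambda$. A left ideal $J$ is \emph{graded} if $J=\bigoplus_\lambda (J\cap\Uf_\lambda)$.

\subsection{Sub-Laplacians}\label{sec:2:3}

Let $N$ be a Carnot group of homogeneous dimension $Q\geq3$ (this only excludes $\R$ and $\R^2$). Let $\Lc$ be the sum of the squares of a basis of the first layer. A function $h$ is \emph{harmonic} if $\Lc h=0$. We shall use the following known facts.
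\begin{enumerate}
\item[(H1)] $\Lc$ is hypoelliptic and satisfies the maximum principle. There is a positive function $\Gamma$, smooth on $N\setminus\{0\}$ and homogeneous of degree $2-Q$, such that $\Gamma(x^{-1})=\Gamma(x)$ and
\[
\varphi(x)=-\int_N\Gamma(y^{-1}x)\,\Lc\varphi(y)\,\dd y
\]
for every $\varphi\in C^\infty_c(N)$ (cf.~\cite{Folland} and~\cite[Chapter 5]{BLU}).
\item[(H2)] A harmonic function on a connected open set which vanishes near a point vanishes identically (cf.~\cite[Section 4]{Bony}).
\item[(H3)] The balls of the homogeneous norm $\Gamma^{1/(2-Q)}$ are regular for the Dirichlet problem (cf.~\cite[Chapter 7]{BLU}).
\end{enumerate}

\section{Invariant Systems on Nilpotent Groups}\label{sec:3}

In this section, $N$ need not be homogeneous.

\begin{teo}\label{teo:1}
Let $J$ be a left ideal of $\Uf$. For every bounded open subset $\omega$ of $N$, there is a bounded open set $\Omega\supseteq\omega$ with the following property: every solution $f\in\Fc(\Omega)$ of $J$ is the limit in $\Fc(\omega)$ of a sequence of entire solutions of $J$.

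In particular, the entire solutions are dense in the space of all solutions in $\Fc(N)$.
\end{teo}

Notice that no solvability, hypoellipticity, or growth assumption is made. The proof uses Proposition~\ref{prop:div}, which is deferred to the appendix.

\begin{proof}
Let $K$ be a compact neighbourhood of $\overline\omega$ in $N_\C$. Take $D_1,\dots,D_q\in J$, $K'$, and $C$ as in Proposition~\ref{prop:div}. Take $\Omega_0\supseteq\omega$ as in Lemma~\ref{lem:1}, applied to $K'$. Let $\Omega$ be a bounded open neighbourhood of $\overline{\Omega_0}$, and fix $\chi\in C^\infty_c(\Omega)$ equal to $1$ near $\overline{\Omega_0}$.

Given a solution $f\in\Fc(\Omega)$, define
\[
F_\eps(z)\coloneqq\langle\chi f,\ y\mapsto k_\eps(zy^{-1})\rangle
\]
for $z\in N_\C$. Then, $F_\eps$ is entire and equals $k_\eps*(\chi f)$ on $N$, so that $F_\eps\to f$ in $\Fc(\omega)$ as $\eps\to0^+$. Since $D_i$ is left-invariant,
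\[
D_iF_\eps(z)=\langle D_i(\chi f),\ y\mapsto k_\eps(zy^{-1})\rangle
\]
for $z\in N$, hence for $z\in N_\C$. Now, $D_i(\chi f)$ is a distribution of finite order with compact support in $N\setminus\overline{\Omega_0}$. By Lemma~\ref{lem:1}, there is therefore $M>0$ such that
\[
\sup_{K'}\abs{D_iF_\eps}=O(\eps^{-M}\ee^{-1/\eps}).
\]
Proposition~\ref{prop:div} then provides entire solutions $H_\eps$ of $J$ such that $F_\eps-H_\eps\to0$ uniformly on $K$, hence in $C^\infty(\omega)$ by Cauchy's estimates. Thus, $H_\eps\to f$ in $\Fc(\omega)$.

The last assertion follows by letting $\omega$ exhaust $N$.
\end{proof}

\section{Invariant Spaces on Homogeneous Groups}\label{sec:4}

In this section, $N$ is homogeneous. A subspace of $\Fc(N)$ is called \emph{invariant} if it is preserved by left translations and by dilations.

\begin{cor}\label{cor:1}
If $J$ is graded, then Theorem~\ref{teo:1} holds with polynomial solutions in place of entire solutions.
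\end{cor}

\begin{proof}
Let $H$ be an entire solution. Its Taylor series converges absolutely and locally uniformly on $N_\C$, so that $H=\sum_\lambda H_\lambda$ in $C^\infty(N)$. If $D\in J$ is homogeneous, then the $DH_\lambda$ are the homogeneous components of $DH=0$. Hence, each $H_\lambda$ is a solution of $J$.
\end{proof}

\begin{teo}\label{teo:2}
The mapping which assigns to $J$ its space of solutions in $\Fc(N)$ is a bijection between the graded left ideals of $\Uf$ and the closed invariant subspaces of $\Fc(N)$. Every such subspace is defined by finitely many homogeneous equations, and is the closure of the set of polynomials it contains.
\end{teo}

The theorem applies, for example, to the continuous functions which equal their averages over all the balls of a given homogeneous norm, studied in~\cite{AW}. \textsc{Step I} below is the dilation argument of~\cite{CP}.

\begin{proof}
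The solutions of a graded left ideal clearly form a closed invariant space. Conversely, let $V$ be a closed invariant subspace of $\Fc(N)$, and set $V_\infty\coloneqq V\cap C^\infty(N)$. Then, $V_\infty$ is closed in $C^\infty(N)$. It is dense in $V$, since $\varphi*f\in V_\infty$ for $\varphi\in C_c^\infty(N)$ and $f\in V$. Define
\[
J\coloneqq\{D\in\Uf\colon DV_\infty=\{0\}\}.
\]
This is a left ideal, and it is graded because $V_\infty$ is dilation-invariant. Every element of $V$ is a solution of $J$.

\textsc{Step I.} Let us prove that $f_\lambda\in V_\infty$ for every $f\in V_\infty$ and every $\lambda$. By Taylor's formula,
\[
f_\lambda=\lim_{r\to0^+}r^{-\lambda}\Big(f-\sum_{\lambda'<\lambda}f_{\lambda'}\Big)\circ\delta_r
\]
in $C^\infty(N)$. The claim follows by induction on $\lambda$.

\textsc{Step II.} Let us prove that $V$ contains every solution $g\in\Pc_\lambda$ of $J$. Take $D\in\Uf_\lambda$ such that $e_D$ vanishes on $V\cap\Pc_\lambda$. By \textsc{step I}, $Df(0)=e_D(f_\lambda)=0$ for every $f\in V_\infty$. Applying this to the left translates of $f$, we get $Df=0$. Thus, $D\in J$, so that $e_D(g)=0$. Since $\Uf_\lambda$ is the dual of $\Pc_\lambda$, this proves that $g\in V$.

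\textsc{Step III.} By Corollary~\ref{cor:1} and its proof, the homogeneous polynomial solutions of $J$ span a dense subspace of the space of all solutions. By \textsc{step II}, this space is therefore $V$. In addition, $J$ is finitely generated by Proposition~\ref{prop:div}, and the generators may be replaced by their homogeneous components.

It remains to show that a graded left ideal $J'$ is determined by its solutions. If $g\in\Pc_\lambda$ is annihilated by $e_D$ for every $D\in J'\cap \Uf_\lambda$, then it is annihilated by $e_D$ for every $D\in J'$. Hence, $e_{D'}(Dg)=e_{D'D}(g)=0$ for all $D'\in\Uf$ and $D\in J'$, so that $g$ is a solution of $J'$. It follows that $J'\cap\Uf_\lambda$ is the annihilator of the space of solutions of $J'$ in $\Pc_\lambda$.
\end{proof}

\section{Harmonic Functions on Carnot Groups}\label{sec:5}

In this section, $N$ and $\Lc$ are as in Subsection~\ref{sec:2:3}. For a complex measure $\mu$ with compact support, we write
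\[
U_\mu(y)\coloneqq\int_N\Gamma(y^{-1}x)\,\dd\mu(x).
\]
By (H1), $\Lc U_\mu=-\mu$, and $U_\mu$ tends to $0$ at infinity.

\begin{prop}\label{prop:2}
If $\mu$ annihilates the harmonic polynomials, then $U_\mu$ vanishes outside a compact set.
\end{prop}

\begin{proof}
Let $\omega$ be a bounded open neighbourhood of the support of $\mu$, and take $\Omega$ as in Corollary~\ref{cor:1} for $J=\Uf\Lc$. If $y\notin\Omega$, then $x\mapsto\Gamma(y^{-1}x)$ is harmonic in $\Omega$. It is therefore a limit of harmonic polynomials, uniformly on the support of $\mu$, whence $U_\mu(y)=0$.
\end{proof}

\begin{teo}\label{teo:3}
Let $\abs{\,\cdot\,}$ be a homogeneous norm on $N$. Then, the following hold:
\begin{enumerate}
\item[\textnormal{(i)}] if $K$ is compact and $N\setminus K$ is connected, then every function which is harmonic near $K$ is a uniform limit on $K$ of harmonic polynomials;
\item[\textnormal{(ii)}] if $B\coloneqq\{x\colon\abs{x}<1\}$ is regular for the Dirichlet problem, then the harmonic polynomials restrict to a dense subspace of $C(\partial B)$;
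\item[\textnormal{(iii)}] if $K$ is compact, $N\setminus K$ is connected, and $h$ is a harmonic function on $N\setminus K$ such that $h(x)=O(\abs{x}^{-m})$ at infinity for every $m\in\N$, then $h=0$.
\end{enumerate}
\end{teo}

By (H3), assertion (ii) applies to $\abs{\,\cdot\,}=\Gamma^{1/(2-Q)}$ on every Carnot group. It implies completeness in $L^2(\sigma)$ for every finite Borel measure $\sigma$ on $\partial B$. Assertion (iii) concerns the point at infinity only. In the absence of a Kelvin transform, it says nothing about strong unique continuation at a finite point, for which we refer to~\cite{GR}.

\begin{proof}
(i) Let $\mu$ be a measure on $K$ which annihilates the harmonic polynomials. By Proposition~\ref{prop:2} and (H2), $U_\mu=0$ on $N\setminus K$. Let $h$ be harmonic near $K$, and let $\varphi\in C^\infty_c(N)$ agree with $h$ near $K$. Then, $\Lc\varphi$ is supported in $N\setminus K$, so that (H1) gives
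\[
\int h\,\dd\mu=-\int_N U_\mu\,\Lc\varphi=0.
\]
The assertion follows from the Hahn--Banach theorem.

(ii) Every element of $C(\partial B)$ extends to some $h\in C(\overline B)$ which is harmonic in $B$. For $r<1$, the function $h\circ\delta_r$ is harmonic near $\overline B$, and it converges to $h$ uniformly on $\overline B$ as $r\to1^-$. Since $N\setminus\overline B$ is homeomorphic to $\R^n\setminus\{0\}$ and $n\geq2$, we may apply (i).

(iii) Take $v\in C^\infty(N)$ equal to $h$ near infinity, and set $\mu\coloneqq\Lc v\in C_c^\infty(N)$. Take $\eta\in C^\infty_c(N)$ equal to $1$ near $0$, and set $\eta_R\coloneqq\eta\circ\delta_{1/R}$. If $g$ is a harmonic polynomial and $R$ is large, then
\[
\int_N g\,\mu=\int_N v\,\Lc(\eta_Rg).
\]
Here $\Lc(\eta_Rg)$ is supported where $\abs{x}$ is comparable with $R$, and is bounded by a power of $R$. Letting $R\to\infty$, we find $\int_N g\,\mu=0$. By Proposition~\ref{prop:2}, $U_\mu$ has compact support. Since $v+U_\mu$ is harmonic on $N$ and tends to $0$ at infinity, it is zero by the maximum principle. Thus, $h$ vanishes near infinity, and (H2) concludes the proof.
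\end{proof}

\section{A Non-Invariant Equation on $\R^2$}\label{sec:6}

In this section, we consider the vector fields
\[
X\coloneqq\partial_t,\qquad Y\coloneqq t\partial_x,\qquad E\coloneqq2x\partial_x+t\partial_t
\]
on $\R^2$. The field $E$ generates the dilations $\delta_r(x,t)\coloneqq(r^2x,rt)$, and has divergence $3$. We define
\[
P\coloneqq X^2+Y^2+E^2,\qquad\text{so that}\qquad {}^tP=X^2+Y^2+(E+3)^2.
\]
The principal symbol of $P$ is, up to sign, $\tau^2+t^2\xi^2+(2x\xi+t\tau)^2$. It is positive definite when $(x,t)\neq(0,0)$, and equals $\tau^2$ at the origin, so that the assumptions of (Q) are satisfied. Since $[X,Y]=\partial_x$, the operator $P$ is hypoelliptic by~\cite{Hormander}.

We first reduce $P$ and ${}^tP$ to operators on holomorphic functions of one variable. Set
\[
w\coloneqq\frac{2t^2-4ix}{3}\qquad\text{and}\qquad w^*\coloneqq\frac{2t^2+4ix}{3}.
\]
On $\R^2$, these functions are complex conjugate, have non-negative real part, and vanish only at the origin. If $\zeta$ is either of them, then $(X\zeta)^2+(Y\zeta)^2=0$, $X\zeta=4t/3$, $X^2\zeta=4/3$, $Y^2\zeta=0$, and $E\zeta=2\zeta$. Hence, for holomorphic $F$ and $G$, and with $\theta\coloneqq\zeta\,\dd/\dd\zeta$,
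\begin{equation}\label{eq:3}
\begin{split}
P\big(tF(w)\big)&=4t\,\big[F'+(\theta+\tfrac12)^2F\big](w),\\
{}^tP\big(tG(w^*)\big)&=4t\,\big[G'+(\theta+2)^2G\big](w^*).
\end{split}
\end{equation}
Observe that $\dd/\dd\zeta$ and $\theta+s/2$ generate, after a rotation of the half-plane, the representation $U_s$ of the affine group considered in~\cite{CP}. The two brackets correspond to $s=1$ and $s=4$.

\begin{lem}\label{lem:2}
Define, with principal branches,
\[
F(\zeta)\coloneqq\int_0^\infty\ee^{-r}r^{-1/2}(1+\zeta r)^{-1/2}\,\dd r\qquad\text{and}\qquad G(\zeta)\coloneqq\frac{1+\zeta}{\zeta^3}\,\ee^{1/\zeta},
\]
and set $u\coloneqq tF(w)$ and $v\coloneqq tG(w^*)$. Then, the following hold:
\begin{enumerate}
\item[\textnormal{(i)}] $u\in C^\infty(\R^2)$ and $Pu=0$;
\item[\textnormal{(ii)}] $v$ is holomorphic on $\{(x,t)\in\C^2\colon w^*\neq0\}$, and ${}^tPv=0$ there;
\item[\textnormal{(iii)}] there is a constant $c$ such that, as $R\to\infty$,
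\[
u\circ\delta_R=t\,w^{-1/2}(\log w+2\log R+c)+o(1)
\]
uniformly on the compact subsets of $\R^2\setminus\{0\}$, while
\[
R^3\,v\circ\delta_R=t\,(w^*)^{-2}+O(R^{-2})
\]
in $C^\infty(\R^2\setminus\{0\})$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Since $\abs{1+\zeta r}\geq1$ for $\Re\zeta\geq0$, we may differentiate under the integral sign, and $F$ is smooth on the closed right half-plane. On functions of $\zeta r$, the operator $\theta$ acts as $r\partial_r$. For $g(\zeta r)=(1+\zeta r)^{-3/2}$, an integration by parts therefore gives
\[
(\theta+\tfrac12)\int_0^\infty\ee^{-r}r^{-1/2}g(\zeta r)\,\dd r=\int_0^\infty\ee^{-r}\partial_r\big(r^{1/2}g(\zeta r)\big)\,\dd r=\int_0^\infty\ee^{-r}r^{1/2}g(\zeta r)\,\dd r.
\]
Since $(\theta+\frac12)(1+\zeta r)^{-1/2}=\frac12g(\zeta r)$, we obtain
\[
(\theta+\tfrac12)^2F=\frac12\int_0^\infty\ee^{-r}r^{1/2}(1+\zeta r)^{-3/2}\,\dd r=-F'.
\]
By~\eqref{eq:3}, $Pu=0$ away from the origin, hence everywhere.

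(ii) We have $G(\zeta)=\sum_{k\geq0}\frac{k+1}{k!}\zeta^{-k-2}$. Thus, both $(\theta+2)^2G$ and $-G'$ are equal to $\sum_{k\geq1}\frac{k(k+1)}{(k-1)!}\zeta^{-k-2}$, and~\eqref{eq:3} applies.

(iii) The second formula follows from the series of $G$. For $\zeta>0$, the substitution $r=(\cosh s-1)/(2\zeta)$ gives
\[
F(\zeta)=\zeta^{-1/2}\,\ee^{1/(2\zeta)}K_0\Big(\frac1{2\zeta}\Big),
\]
where $K_0$ is the modified Bessel function of the second kind. This identity extends to $\C\setminus(-\infty,0]$. The expansion of $K_0$ at $0$ yields $F(\zeta)=\zeta^{-1/2}(\log\zeta+c+o(1))$ as $\zeta\to\infty$ with $\Re\zeta\geq0$, whence the first formula.
\end{proof}

\begin{teo}\label{teo:4}
Let $W$ be an open neighbourhood of the origin in $\R^2$. Then, there is $\psi\in C_c^\infty(W)$ such that $\int_W u\psi\neq0$, while $\langle h,\psi\rangle=0$ for every solution $h\in\Dc'(W)$ of $Ph=0$ which is real analytic near the origin.

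In particular, $u$ is not a limit in $\Dc'(W)$ of real analytic solutions of $Ph=0$.
\end{teo}

\begin{proof}
Take $\chi\in C^\infty(\R^2)$ such that $\chi=0$ near the origin and $1-\chi\in C_c^\infty(W)$, and define
\[
\psi\coloneqq{}^tP(\chi v).
\]
Since ${}^tPv=0$ away from the origin, $\psi$ is smooth and is supported in the support of $\nabla\chi$. If $\chi'$ is another such function, then $(\chi-\chi')v\in C_c^\infty(W)$. Hence, for a solution $h$ of $Ph=0$ in $W$, the number $\Phi(h)\coloneqq\langle h,\psi\rangle$ does not depend on $\chi$.

\textsc{Step I.} Let us prove that $\Phi(h)=0$ if $h$ is real analytic near the origin. By Green's formula, there is a $1$-form $\Theta(h,g)$, bilinear in the $1$-jets of $h$ and $g$ and with polynomial coefficients, such that
\[
\dd\Theta(h,g)=(h\,{}^tPg-g\,Ph)\,\dd x\wedge\dd t.
\]
This identity is algebraic, so that it also holds for holomorphic functions on open subsets of $\C^2$.

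Take $\eps>0$ so that the real disc $D\coloneqq\{x^2+t^2\leq\eps^2\}$ is contained in $W$, and $h$ extends holomorphically to the bidisc $\{\abs{x},\abs{t}<2\eps\}$. We may assume that $1-\chi$ is supported in the interior of $D$. Then, Stokes' theorem gives
\[
\Phi(h)=\int_{\partial D}\Theta(h,v).
\]
The form $\Theta(h,v)$ is holomorphic and closed on the part of the bidisc where $w^*\neq0$. Now, for real $x,t$ and $\eta>0$,
\[
\Re w^*(x-i\eta,t)=\frac{2t^2+4\eta}{3}>0.
\]
Thus, we may translate $\partial D$ by $(-i\eta,0)$, with $\eta$ going from $0$ to $\eps/2$, and then contract it inside the translated disc, without ever meeting $\{w^*=0\}$. Therefore, $\Phi(h)=0$.

\textsc{Step II.} Let us compute $\Phi(u)$. Since $u$ is a solution on all of $\R^2$, we may replace $\chi$ by $\chi\circ\delta_{1/R}$ for any $R>0$. After a change of variables,
\[
\Phi(u)=\int_{\R^2}(u\circ\delta_R)\,\big[R^{-2}(X^2+Y^2)+(E+3)^2\big]\big(\chi\,R^3\,v\circ\delta_R\big).
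\]
The integrand is supported in the support of $\nabla\chi$, a fixed compact subset of $\R^2\setminus\{0\}$. The function $v_0\coloneqq t(w^*)^{-2}$ is homogeneous of degree $-3$, so that $(E+3)^2(\chi v_0)=v_0E^2\chi$. Set
\[
f\coloneqq t^2w^{-1/2}(w^*)^{-2},
\]
which is also homogeneous of degree $-3$. Then, (iii) of Lemma~\ref{lem:2} gives
\[
\Phi(u)=\int_{\R^2}f\,(\log w+2\log R+c)\,E^2\chi+o(1)
\]
as $R\to\infty$. We integrate by parts once, using ${}^tE=-(E+3)$, $(E+3)f=0$, and $E\log w=2$. The resulting integral does not depend on $R$, and we obtain
\[
\Phi(u)=-2\int_{\R^2}f\,E\chi.
\]
In the coordinates $(x,t)=(r^2y,\pm r)$, with $r>0$ and $y\in\R$, we have $\dd x\,\dd t=r^2\,\dd r\,\dd y$, $E=r\partial_r$, and $f=r^{-3}f(y,1)$. Since $\chi$ goes from $0$ to $1$ along each orbit of the dilations,
\[
\int_{\R^2}f\,E\chi=2\int_\R f(y,1)\,\dd y.
\]
For $t=1$, the variable $w$ runs down the line $\Re w=2/3$, with $w^*=4/3-w$ and $\dd y=\frac{3i}{4}\,\dd w$. Closing the contour to the right, we find
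\[
\int_\R f(y,1)\,\dd y=\frac{3i}{4}\,2\pi i\operatorname*{Res}_{w=4/3}\frac{w^{-1/2}}{(w-4/3)^2}=\pi\Big(\frac34\Big)^{5/2}.
\]
Consequently, $\Phi(u)=-4\pi(3/4)^{5/2}\neq0$.
\end{proof}

\begin{oss}
The order and the dimension of this example are minimal. In one variable, the assumption of (Q) forces all solutions to be analytic, while first-order operators have simple characteristics and are covered by~\cite{BT83}. Letting $P$ act on the first two variables, and testing against $\psi\otimes\varphi$ with $\int\varphi=1$, one gets counterexamples in every dimension $\geq2$.
\end{oss}

\begin{oss}
The fields $X,Y,\partial_x,E$ span the Lie algebra of the semi-direct product of the three-dimensional Heisenberg group and its dilations. This is the group $G_T$ of~\cite{CP} for the Siegel half-space in $\C^2$. It acts transitively on $\R^2$, and $P$ is induced by an element of its enveloping algebra. Thus, the theorem of~\cite{BR} does not pass from Lie groups to their homogeneous spaces.
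\end{oss}

\section{Appendix: Division with Global Estimates}\label{sec:app}

Here, $N$ is again an arbitrary connected and simply connected nilpotent Lie group.

\begin{prop}\label{prop:div}
Every left ideal $J$ of $\Uf$ has generators $D_1,\dots,D_q$ with the following property. For every compact subset $K$ of $N_\C$, there are a compact subset $K'$ of $N_\C$ and $C>0$ such that, for every entire function $F$, there is an entire solution $H$ of $J$ with
\[
\sup_K\abs{F-H}\leq C\max_i\sup_{K'}\abs{D_iF}.
\]
\end{prop}

\begin{proof}
We may assume that $J\neq\{0\}$.

\textsc{Step I.} Let $\Lambda$ be the set of non-zero elements of $\Z^n$ whose last non-zero entry is negative. It is stable under addition. For $\alpha,\beta\in\N^n$, write $\alpha\prec\beta$ if either $\abs{\alpha}<\abs{\beta}$, or $\abs{\alpha}=\abs{\beta}$ and $\beta-\alpha\in\Lambda$. This is a total order, compatible with addition, in which every element has finitely many predecessors.

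The \emph{exponent} of a non-zero $D=\sum_\alpha c_\alpha X_1^{\alpha_1}\cdots X_n^{\alpha_n}\in \Uf$ is the largest $\gamma$ such that $c_\gamma\neq0$. By~\eqref{eq:2}, it is also the largest $\gamma$ such that $\partial^\gamma$ occurs in $e_D$. If $c_\gamma=1$, we claim that
\begin{equation}\label{eq:4}
D=\partial^\gamma+\sum_{\kappa,\beta}c_{\kappa\beta}\,x^\kappa\partial^\beta,
\end{equation}
where the sum is finite and each of its terms satisfies one of the following conditions:
\begin{enumerate}
\item[(a)] $\abs{\beta}=\abs{\gamma}$ and $\kappa-\beta+\gamma\in\Lambda$;
\item[(b)] $\abs{\beta}<\abs{\gamma}$.
\end{enumerate}
Indeed, denote by $1_j$ the $j$-th unit vector of $\Z^n$. By~\eqref{eq:2}, every monomial $x^\kappa\xi_k$ of the symbol of $X_j$, other than $\xi_j$, satisfies $\kappa-1_k+1_j\in\Lambda$. Hence, every monomial $x^\kappa\xi^\beta$ of the principal symbol of $X_1^{\alpha_1}\cdots X_n^{\alpha_n}$, other than $\xi^\alpha$, satisfies $\kappa-\beta+\alpha\in\Lambda$. The claim follows, since $\gamma-\alpha\in\Lambda$ whenever $\alpha\prec\gamma$ and $\abs{\alpha}=\abs{\gamma}$.

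\textsc{Step II.} Let $S$ be the set of exponents of the non-zero elements of $J$. Since $J$ is a left ideal, $S+\N^n=S$. By Dickson's lemma, there are $D_1,\dots,D_q\in J$, with exponents $\gamma_1,\dots,\gamma_q$ and leading coefficients $1$, such that $S=\bigcup_i(\gamma_i+\N^n)$. For every $\alpha\in S$, fix $i=i(\alpha)$ such that $\alpha'\coloneqq\alpha-\gamma_i\in\N^n$, and define
\[
\ell_\alpha(f)\coloneqq\partial^{\alpha'}(D_if)(0).
\]
Then, $\ell_\alpha=e_{AD_i}$ for some $A\in\Uf$. Writing $D_i$ as in~\eqref{eq:4}, we have
\begin{equation}\label{eq:5}
\ell_\alpha(f)=\partial^\alpha f(0)+\sum_{\kappa\leq\alpha',\ \beta}c_{\kappa\beta}\,\frac{\alpha'!}{(\alpha'-\kappa)!}\,\partial^{\alpha'-\kappa+\beta}f(0).
\end{equation}
In each term, $\alpha'-\kappa+\beta\prec\alpha$. Indeed, the length is smaller unless $\kappa=0$ and $\abs{\beta}=\abs{\gamma_i}$, and in that case (a) applies. By successively removing leading terms, we then see that the $\ell_\alpha$, $\alpha\in S$, span $\{e_D\colon D\in J\}$. In particular, the $D_i$ generate $J$.

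Now, let $F$ be entire. By~\eqref{eq:5} and induction along $\prec$, there is a unique formal power series $G=\sum_\alpha g_\alpha x^\alpha/\alpha!$ such that
\[
g_\alpha=0\quad\text{for }\alpha\notin S,\qquad\text{and}\qquad\ell_\alpha(G)=\ell_\alpha(F)\quad\text{for }\alpha\in S.
\]
Set $H\coloneqq F-G$. For $D\in J$ and $A\in\Uf$, we have $e_A(DH)=e_{AD}(H)=0$, so that $DH=0$ as a formal power series. It remains to show that $G$ is entire, and to estimate it.

\textsc{Step III.} Take an integer $b$ larger than the $\ell^1$-norms of all the vectors $\kappa-\beta+\gamma_i$ coming from the terms of type (a) of $D_1,\dots,D_q$. For $R>1$, set
\[
\rho\coloneqq(R^{b},R^{b^2},\dots,R^{b^n}).
\]
For every term of type (a), $\rho^{\kappa-\beta+\gamma_i}$ is then a negative power of $R$. Hence, for every sufficiently large $R$ and for a suitable integer $m=m(R)\geq1$,
\begin{equation}\label{eq:6}
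\sum_{\text{type (a)}}\abs{c_{\kappa\beta}}\,\rho^{\kappa-\beta+\gamma_i}\leq\frac14\qquad\text{and}\qquad\frac1m\sum_{\text{type (b)}}\abs{c_{\kappa\beta}}\,\rho^{\kappa-\beta+\gamma_i}\leq\frac14
\end{equation}
for every $i$. Define the weights $\nu_\alpha\coloneqq(\abs{\alpha}+m)!\,\rho^{-\alpha}$. For $\kappa\leq\alpha'$,
\[
\frac{\alpha'!}{(\alpha'-\kappa)!}\leq\frac{\abs{\alpha'}!}{(\abs{\alpha'}-\abs{\kappa})!}\leq\frac{(\abs{\alpha'}+\abs{\beta}+m)!}{(\abs{\alpha'}-\abs{\kappa}+\abs{\beta}+m)!},
\]
so that
\[
\frac{\alpha'!}{(\alpha'-\kappa)!}\,\frac{\nu_{\alpha'-\kappa+\beta}}{\nu_\alpha}\leq\frac{(\abs{\alpha'}+\abs{\beta}+m)!}{(\abs{\alpha'}+\abs{\gamma_i}+m)!}\,\rho^{\kappa-\beta+\gamma_i}.
\]
The last quotient of factorials is $1$ for the terms of type (a), and is at most $1/m$ for those of type (b). Thus,~\eqref{eq:6} gives
\begin{equation}\label{eq:7}
\sum_{\kappa\leq\alpha',\ \beta}\abs{c_{\kappa\beta}}\,\frac{\alpha'!}{(\alpha'-\kappa)!}\,\nu_{\alpha'-\kappa+\beta}\leq\frac{\nu_\alpha}{2}.
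\end{equation}

Let $K'$ be the closed polydisc with centre $0$ and polyradius $\rho$, and set
\[
M\coloneqq\max_i\,\rho^{\gamma_i}\sup_{K'}\abs{D_iF}.
\]
Cauchy's estimates show that $\abs{\ell_\alpha(F)}\leq M\nu_\alpha$ for every $\alpha\in S$. By~\eqref{eq:5},~\eqref{eq:7}, and induction along $\prec$, we obtain $\abs{g_\alpha}\leq2M\nu_\alpha$ for every $\alpha\in\N^n$. If $\abs{z_k}\leq\rho_k/(2n)$ for every $k$, then the multinomial theorem gives
\[
\sum_\alpha\frac{\abs{g_\alpha z^\alpha}}{\alpha!}\leq2M\sum_{j\geq0}\frac{(j+m)!}{j!}\Big(\sum_{k=1}^n\frac{\abs{z_k}}{\rho_k}\Big)^j\leq2M\sum_{j\geq0}\frac{(j+m)!}{j!\,2^j}<\infty.
\]
Since $G$ does not depend on $R$, and $R$ may be taken arbitrarily large, $G$ is entire. The asserted estimate follows by fixing $R$ so that $K$ lies in the polydisc of polyradius $\rho/(2n)$.
\end{proof}

\end{document}
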